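\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\g}{\mathsc{Greedy}}
\newcommand{\opt}{\mathsc{Opt}}
\newcommand{\loss}{\mathsc{Loss}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\rp}{\mathsf{RP}}
\DeclareMathOperator{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Hardness and Approximation Algorithms for\\ Multiwinner Elections under the Monroe Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Monroe rule elects $k$ of $m$ candidates and divides the voters equally among the winners, so as to maximize the voters' total Borda satisfaction with their representatives. Skowron, Faliszewski, and Slinko gave a randomized $(0.715-\varepsilon)$-approximation for this problem, and asked whether it has a polynomial-time approximation scheme.

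We first show that it does not, unless $\p=\np$: a $\frac{64}{65}$-approximation is $\np$-hard, and no approximation scheme exists for any fixed ratio $k/m\in(0,1)$. For small $k/m$, we determine the best achievable approximation factor to first order. It is $1-\left(\frac12-o(1)\right)\frac km$, so the standard greedy algorithm is asymptotically optimal. Indeed, it is hard to beat the average rank $k/2$ even when a constant average rank is possible.

We then give a randomized $0.84$-approximation for all $k$ and $m$. The algorithm rounds a scaled-down linear program and fills the remaining seats greedily. Both the lower bounds and the algorithm build on the benchmark approach that Munagala, Shen, and Wang developed for the Chamberlin-Courant rule.
\end{abstract}

\section{Introduction}
A representative committee should give each voter a member whom she ranks highly. If all members have one vote in the committee, it is also natural to ask that they speak for equally many voters. The rule of Chamberlin and Courant (CC)~\cite{CC} pursues the first goal, and the rule of Monroe~\cite{Monroe} pursues both. The second requirement also arises outside politics, for instance when a school picks $k$ courses of equal capacity and assigns each student to one of them~\cite{SFS15}.

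Formally, each voter $v$ in a set $\V$ of $n$ voters ranks a set $\C$ of $m$ candidates. Let $r_v(c)\in\{1,\dots,m\}$ be the position of $c$ in this ranking, with $1$ the best. We assume that the committee size $k$ divides $n$. A \emph{Monroe assignment} is a map $\sigma:\V\to\C$ that uses exactly $k$ candidates, called the winners, and sends $n/k$ voters to each. Its \emph{score} and its normalized \emph{satisfaction} are
\begin{equation}\label{eq:score}
r(\sigma)=\frac1n\sum_{v\in\V}r_v(\sigma(v))
\qquad\text{and}\qquad
s(\sigma)=\frac{m-r(\sigma)}{m-1}\in[0,1].
\end{equation}
We write $\opt$ for the minimum score. Approximation factors refer to maximizing $s(\sigma)$ unless we say otherwise.

Skowron, Faliszewski, and Slinko~\cite{SFS13,SFS15} found a polynomial-time approximation scheme (PTAS) for the CC rule. For the Monroe rule they obtained a randomized $(0.715-\varepsilon)$-approximation, and they named the existence of a PTAS as the most pressing question left by their work~\cite[Section 5]{SFS13}. To our knowledge, their factor has not been improved, and no hardness of approximation was known for this objective. We answer their question and improve their factor.

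\subsection{Results on Hardness}

\paragraph{No Approximation Scheme.} The governing parameter is $x=k/m$, the fraction of candidates who win. For $x\in(0,1)$, define
\[
\nu(x)=\min\left(\frac x2,\,1-x\right)
\qquad\text{and}\qquad
h(x)=\frac{\nu(x)\,(x-\nu(x))}{11x}\ \ge\ \frac{x(1-x)}{44}.
\]
In Section~\ref{sec:apx} we prove the following.

\begin{theorem}\label{thm:apx}
For every rational $x\in(0,1)$ and every $\varepsilon>0$, it is $\np$-hard to approximate the Monroe rule within a factor of $1-h(x)+\varepsilon$ on elections with $k=xm$. Since $h(5/7)=6/385>1/65$, there is no polynomial-time $\frac{64}{65}$-approximation, and hence no PTAS, unless $\p=\np$.
\end{theorem}

\paragraph{An Optimal Benchmark.} For the CC rule, Munagala, Shen, and Wang~\cite{MSW} compare algorithms with an absolute benchmark, the score $\frac{m+1}{k+1}$ of a random committee. They show that this benchmark is hard to beat even when the optimum is far smaller. Their idea is to take a profile on which no committee beats the benchmark, and to plant a regular covering instance at the top of the rankings.

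We carry this idea over to the Monroe rule, where a different profile is the obstacle. If all voters have the same ranking, the CC score is $1$, whereas equal loads force a Monroe score of $\frac{k+1}{2}$. The \g{} algorithm of~\cite{SFS15} achieves score $(1+o(1))\frac k2$ on every profile when $k^2=\omega(m\log m)$. In Section~\ref{sec:bench} we show that this cannot be improved.

\begin{theorem}\label{thm:bench}
For every $\varepsilon>0$, there are constants $x_0>0$ and $D$ with the following property. For every rational $x\in(0,x_0]$, it is $\np$-hard to distinguish, among elections with $k=xm$, those with $\opt\le D$ from those with $\opt\ge(1-\varepsilon)\frac k2$.
\end{theorem}

Consequently, the factor $1-\frac x2$ that \g{} guarantees is optimal to first order in $x$. The theorem also shows that the minimum score is $\np$-hard to approximate within a factor of $\Omega(m)$. This strengthens the constant-factor hardness in~\cite{SFS15}, and it is tight up to a constant because every assignment is an $m$-approximation.

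\subsection{Results on Algorithms}

\paragraph{Beyond \g{}.} The guarantee of \g{} weakens as $x$ grows. In Section~\ref{sec:lp} we give an algorithm that does well for every $x$.

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm whose expected satisfaction is at least $0.84$ times the optimum, for all $k$ and $m$.
\end{theorem}

Here we use a second idea from~\cite{MSW}: scale down an LP solution before rounding it, and spend the seats saved on a procedure with an absolute guarantee. Equal loads add a new difficulty. When two rounded candidates compete for the same voters, one of them is left with empty places, and these must be filled by voters who may dislike that candidate. We show that the empty places can be spread thinly over all $m$ candidates in expectation. Filling them is then cheap, because every voter gives the average candidate a middling rank.

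\paragraph{The Resulting Picture.} Let $\alpha(x)$ be the supremum of the factors achievable in expectation by randomized polynomial-time algorithms on elections with $k=xm$.

\begin{corollary}\label{cor:picture}
Unless $\np=\rp$, every rational $x\in(0,1)$ satisfies
\[
h(x)\ \le\ 1-\alpha(x)\ \le\ \min\left(\frac x2,\ 0.16,\ 1-x\right).
\]
Hence $1-\alpha(x)=\Theta(x(1-x))$. Moreover, $\alpha(x)=1-\frac x2+o(x)$ as $x\to0$.
\end{corollary}

\subsection{Related Work}
Exact winner determination for the CC and Monroe rules is $\np$-hard~\cite{PRZ,LB,BSU}. For the Monroe rule with Borda scores, this remains true on single-crossing profiles~\cite{SYFE}; see~\cite{CR} for parameterized hardness. Once the winners are fixed, an optimal assignment can be found efficiently~\cite{BSU}.

The closest work on approximation is~\cite{SFS13,SFS15}. It introduces \g{}, proves a guarantee of $1-\frac{k}{2m}-O\left(\frac{\log k}{k}\right)$ for it, and combines it with random sampling to reach $0.715-\varepsilon$. It also gives a $(1-1/e)$-approximation for arbitrary positional scores. Lemma~\ref{lem:greedy} below is their analysis of \g{}, restated for weighted voters. For the CC rule, \cite{MSW} reduced the loss from $O\left(\frac{\log k}{k}\right)$ to $O\left(\frac1k\right)$. We show in Section~\ref{sec:greedy_lb} that no absolute guarantee for the Monroe rule can drop this logarithm.

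Our reductions use two standard gadgets: H{\aa}stad's encoding of a parity equation by four clauses~\cite{Hastad}, and Feige's partition system~\cite{Feige}. The latter yields a gap for set packing; quantitative gaps for that problem appear in~\cite{HSS}. Our LP is the usual relaxation of capacitated $k$-medians, with tight capacities. The minimax step in Lemma~\ref{lem:spread} follows the way contention resolution schemes are derived from correlation gaps in~\cite{CVZ}.

\section{Preliminaries}
Throughout, $m\ge2$, $x=k/m$, and $L=n/k$ is the load of a winner.\footnote{If $k$ does not divide $n$, the rule allows loads $\lfloor L\rfloor$ and $\lceil L\rceil$. Our hardness results apply to this more general problem as they stand. The proof of Theorem~\ref{thm:alg} applies with an extra factor of $L/\lceil L\rceil$. Indeed, an optimal assignment scaled by this factor extends to a fractional assignment with loads $L$, and every such fractional assignment can be rounded without loss by flow integrality.} Let $H_j=\sum_{i=1}^j1/i$. The \emph{loss} of voter $v$ for candidate $c$ is $\rho_v(c)=\frac{r_v(c)-1}{m-1}$, so the average loss of an assignment $\sigma$ is $1-s(\sigma)$. For every voter $v$,
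\begin{equation}\label{eq:borda}
\sum_{c\in\C}\rho_v(c)=\frac m2
\qquad\text{and}\qquad
\rho_v(c)\le\frac{r_v(c)}m\quad\text{for all }c\in\C.
\end{equation}

A \emph{fractional assignment} to a committee $T$ of size $k$ splits each voter among the members of $T$ so that every member receives total mass $L$. These assignments form a transportation polytope, which is integral. Given $T$, a minimum-cost flow therefore yields a Monroe assignment that is at least as good as every fractional assignment to $T$.

We need \g{} in a weighted form. Its input is an election, a number $g$ of seats, and \emph{demands} $d_v\ge0$ with $\sum_vd_v=gL$. In each of $g$ rounds, it picks a new candidate $c$ and amounts $\xi_v\ge0$ that sum to $L$ and do not exceed the remaining demands, so as to minimize $\sum_v\xi_vr_v(c)$. It assigns these amounts to $c$ and subtracts them from the demands. A round is implemented by sorting the voters for each candidate. The ordinary algorithm is the case $g=k$ and $d_v=1$.

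\section{Analysis of \g{}}

\subsection{Upper Bound}
We include the short proof of the following bound, since Section~\ref{sec:lp} needs the weighted version.

\begin{lemma}[after~\cite{SFS15}]\label{lem:greedy}
In an election with $m'\ge g$ candidates, the sum of $\sum_v\xi_vr_v(c)$ over all rounds of \g{} is at most $L\left(\frac{g(g+1)}2+m'H_g\right)$.
\end{lemma}
\begin{proof}
At the start of round $i$, there are $m'-i+1$ unchosen candidates and the remaining demand is $(g-i+1)L$. Let each voter mark her $b=\left\lceil\frac{m'-i+1}{g-i+1}\right\rceil$ best unchosen candidates. By averaging, some candidate is marked by voters whose remaining demands total at least $L$. Each of these voters gives it rank at most $i-1+b\le i+\frac{m'}{g-i+1}$. The round therefore costs at most $L\left(i+\frac{m'}{g-i+1}\right)$, and we sum over $i$.
\end{proof}

In particular, the ordinary \g{} assignment $\sigma$ satisfies
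\begin{equation}\label{eq:greedy}
r(\sigma)\le\frac{k+1}2+\frac{mH_k}k
\qquad\text{and}\qquad
s(\sigma)\ge1-\frac x2-\frac{2H_k}k.
\end{equation}

\subsection{Lower Bound}\label{sec:greedy_lb}
Identical rankings show that the term $\frac{k+1}2$ in Eq.~(\ref{eq:greedy}) is necessary. The other term is also necessary, up to a constant factor.

\begin{proposition}
Let $k=(4^\ell-1)/3$ for an integer $\ell\ge1$, and let $m$ be a multiple of $4^\ell$. There is an election with $\opt\ge\frac{m\log_2k}{16k}$.
\end{proposition}
\begin{proof}
Place $k$ voters and $m/4^\ell$ candidates at each leaf of a complete binary tree of depth $2\ell$. Voters rank candidates by tree distance, breaking ties arbitrarily. For $1\le j\le\ell$, the fractional parts of $k/2^{2j}$ and $k/2^{2j-1}$ are $\frac13(1-4^{-j})$ and $\frac23(1-4^{-j})$. Thus $k/2^i$ is at distance at least $\frac14$ from every integer, for $1\le i\le2\ell$.

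Fix an assignment and a depth $i$, and let $w_u$ be the number of winners below a node $u$ at that depth. There are $Lk/2^i$ voters below $u$. At least $L\,(k/2^i-w_u)_+$ of them are assigned outside the subtree of $u$, and so have rank greater than $m/2^i$. The $2^i$ numbers $k/2^i-w_u$ sum to zero, and each has absolute value at least $\frac14$. Their positive parts therefore sum to at least $2^i/8$. Hence at least a $2^i/(8k)$ fraction of the voters have rank greater than $m/2^i$.

Every rank $r$ is at least the sum of $m/2^{i+1}$ over those $i$ with $r>m/2^i$. The score is therefore at least
\[
\sum_{i=1}^{2\ell}\frac m{2^{i+1}}\cdot\frac{2^i}{8k}=\frac{2\ell m}{16k}\ge\frac{m\log_2k}{16k}.\qedhere
\]
\end{proof}

\section{Hardness of the Monroe Rule}
Both reductions start from identical rankings and move a few candidates to the top for each voter.

\begin{definition}
A \emph{planted profile} is given by a \emph{master order} on $\C$ and a set $F_v\subseteq\C$ of \emph{favorites} for each voter $v$. Voter $v$ ranks $F_v$ first and then $\C\setminus F_v$, each in the master order.
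\end{definition}

In a planted profile, a favorite of $v$ has rank at most $|F_v|$. A non-favorite at position $j$ of the master order has rank at least $j$, since all its predecessors remain ahead of it.

\subsection{No Approximation Scheme: Theorem~\ref{thm:apx}}\label{sec:apx}
We reduce from the regular version of H{\aa}stad's theorem.

\begin{lemma}[\cite{Hastad}; see~\cite{Chlebik} for the regular form]\label{lem:hastad}
Fix $\eta\in(0,\frac14)$. Consider systems of linear equations modulo $2$ in which each equation has exactly three variables and all variables occur in equally many equations. It is $\np$-hard to distinguish ``YES'' instances, where some assignment satisfies at least a $1-\eta$ fraction of the equations, from ``NO'' instances, where no assignment satisfies more than a $\frac12+\eta$ fraction.
\end{lemma}

\paragraph{Construction.} Suppose the system has $N$ variables, each in $q$ equations, so that there are $M=qN/3$ equations. Write $\nu=\nu(x)$ and set
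\[
m=N/\nu,\qquad P=(x-\nu)m,\qquad Z=(1-x-\nu)m,\qquad k=P+N=xm,\qquad L=11q.
\]
By taking disjoint copies of the system, we may assume that these numbers are integers and that $m$ exceeds any given constant. The master order lists $P$ \emph{padding} candidates, then $Z$ \emph{dummy} candidates, and finally one candidate for each of the $2N$ literals. There are three kinds of voters.
\begin{itemize}
\item For each padding candidate, there are $L$ \emph{padding voters} whose only favorite is that candidate.
\item For each variable, there are $3q$ \emph{variable voters} whose favorites are its two literals.
\item For each equation, and each of the four assignments to its variables that violate it, there are $6$ \emph{clause voters}. Their favorites are the three literals that this assignment makes false.
\end{itemize}
There are $3qN+24M=LN$ variable and clause voters, so $n=Lk$ as required.

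A committee may contain both literals of a variable. The next lemma shows that the variable voters cancel any gain from doing so.

\begin{lemma}\label{lem:uncovered}
In a ``NO'' instance, let $T$ be any set of at most $N$ literals. At least $(1-2\eta)qN$ variable and clause voters have no favorite in $T$.
\end{lemma}
\begin{proof}
We may assume $|T|=N$. Call a variable \emph{empty}, \emph{single}, or \emph{double} according to whether $T$ contains zero, one, or two of its literals. The numbers of empty and double variables are equal, say to $u$. The empty variables account for $3qu$ voters with no favorite in $T$.

Set each single variable so that its literal in $T$ is true, and set all other variables independently and uniformly at random. Every outcome violates at least $(\frac12-\eta)M$ equations. At most $qu$ equations contain a double variable, and each of these is violated with probability $\frac12$. Some outcome therefore violates at least $(\frac12-\eta)M-\frac{qu}2$ equations that contain no double variable.

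For each such equation, consider the six clause voters that correspond to this outcome. Their favorites are false literals of variables that are not double, so none of them lies in $T$. In total, the number of voters with no favorite in $T$ is at least
\[
3qu+6\left(\left(\tfrac12-\eta\right)M-\tfrac{qu}2\right)=3(1-2\eta)M=(1-2\eta)qN.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
First take a ``YES'' instance, and let $\tau$ satisfy at least a $1-\eta$ fraction of the equations. Elect all padding candidates and the $N$ literals that are true under $\tau$. Assign each padding voter and each variable voter to her elected favorite.

Consider an equation that $\tau$ satisfies. Three of its violating assignments differ from $\tau$ in one variable, and we assign their six voters to the true literal of that variable. The fourth differs from $\tau$ in all three variables, and we assign two of its voters to each of the three true literals. All these voters receive a favorite. Each true literal has received at most $3q+8q=L$ voters, so the remaining voters can be assigned to the free places. There are at most $24\eta M\le\eta n$ of them. Since favorites have rank at most $3$, the satisfaction is at least $(1-\eta)\left(1-\frac2{m-1}\right)$.

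Now take a ``NO'' instance and any Monroe assignment. At least $k-P=N$ winners are not padding candidates; fix $N$ of them. They represent $LN$ voters. Those among these voters who are assigned to a favorite must be variable or clause voters, and by Lemma~\ref{lem:uncovered} there are at most $LN-(1-2\eta)qN$ of them. So at least $(1-2\eta)qN$ voters are assigned to a non-favorite that follows all padding candidates. Each of them has loss at least $P/m$. The average loss is thus at least
\[
\frac{(1-2\eta)qN}{Lk}\cdot\frac Pm=(1-2\eta)\,\frac{\nu(x-\nu)}{11x}=(1-2\eta)\,h(x).
\]
For small $\eta$ and large $m$, the ratio between the optimal satisfactions in the two cases is below $1-h(x)+\varepsilon$.
\end{proof}

\subsection{The Benchmark $k/2$ is Optimal: Theorem~\ref{thm:bench}}\label{sec:bench}
When $m$ is much larger than $k$, a single badly placed voter can cost more than all the voters of a dummy candidate. Planted sets are then useful only if they are disjoint, so the relevant problem is packing. We derive the following gap from Label Cover in Appendix~\ref{app:packing}.

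\begin{lemma}\label{lem:packing}
For every $\eta>0$, there are constants $L$ and $D$ for which the following is $\np$-hard. The input is a universe of $Lk$ elements and a family of at most $Dk$ sets of size $L$, with each element in at most $D$ sets. The task is to distinguish ``YES'' instances, where $k$ of the sets partition the universe, from ``NO'' instances, where every pairwise disjoint subfamily has at most $\eta k$ sets. This remains true if $k$ must be a multiple of any fixed integer.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bench}]
Apply Lemma~\ref{lem:packing} with $\eta=\varepsilon/2$, and let $x_0=1/(L+D)$. Given $x\le x_0$, we may assume that $m=k/x$ is an integer. Create a voter for each element and a candidate for each set. Add dummy candidates until there are $m$ candidates, so that there are at least $Lk$ dummies. The master order lists the dummies first. The favorites of a voter are the sets that contain her.

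In a ``YES'' instance, the partition assigns every voter to a favorite, so $\opt\le D$.

In a ``NO'' instance, fix any Monroe assignment. Call a winner \emph{pure} if it is a favorite of all its $L$ voters. A pure winner is a set that represents exactly its own elements. Pure winners are therefore pairwise disjoint, and at least $(1-\eta)k$ winners are not pure.

List the winners that are not pure in the master order. We claim that the ranks given to the $j^{\text{th}}$ of them by its voters sum to at least $Lj$. If it is a dummy, each of its voters gives it rank at least $j$. If it is a set, one of its voters ranks it below all dummies, and this voter alone contributes more than $Lk\ge Lj$. Hence
\[
\opt\ge\frac1{Lk}\sum_{j=1}^{\lceil(1-\eta)k\rceil}Lj\ge(1-\eta)^2\,\frac k2\ge(1-\varepsilon)\frac k2.\qedhere
\]
\end{proof}

\section{An Improved Algorithm via LP Rounding}\label{sec:lp}
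Let $k_0$ be a sufficiently large absolute constant. If $k<k_0$, we try all committees. If $k\ge k_0$ and $x\le0.3$, then \g{} has satisfaction at least $0.84$ by Eq.~(\ref{eq:greedy}). For the rest of the proof of Theorem~\ref{thm:alg}, assume that $k\ge k_0$ and $x>0.3$. In particular $m=O(k)$, and all constants hidden in $O(\cdot)$ are absolute.

\subsection{The Algorithm}
In the following relaxation, $y_c$ is the extent to which $c$ wins, and $z_{vc}$ is the extent to which $c$ represents $v$.
\begin{align*}
\text{minimize}\quad&\frac1n\sum_{v\in\V}\sum_{c\in\C}z_{vc}\,\rho_v(c)\\
\text{subject to}\quad&\textstyle\sum_cz_{vc}=1&&\text{for all }v,\\
&\textstyle\sum_vz_{vc}=Ly_c&&\text{for all }c,\\
&0\le z_{vc}\le y_c\le1&&\text{for all }v,c.
\end{align*}
The constraints imply $\sum_cy_c=k$. Let $(y,z)$ be an optimal solution and let $\lambda$ be its value. Every Monroe assignment has satisfaction at most $1-\lambda$.

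Define the \emph{offer} of $c$ to $v$ as $a_{vc}=z_{vc}/y_c$, with $a_{vc}=0$ if $y_c=0$. Then
\begin{equation}\label{eq:offers}
a_{vc}\in[0,1],\qquad\sum_ca_{vc}y_c=1\ \text{ for all }v,\qquad\sum_va_{vc}=L\ \text{ whenever }y_c>0.
\end{equation}
We use the parameters
\[
\kappa=3-2\sqrt2=(\sqrt2-1)^2\approx0.1716
\qquad\text{and}\qquad
t=\min\left(\frac{x^2}{2\kappa},\ 0.84\right).
\]
The algorithm has four steps.
\begin{enumerate}
\item Put each candidate $c$ into a set $S$ independently with probability $ty_c$, and let $g=k-|S|$. If $g<k/10$, output an arbitrary Monroe assignment and stop.
\item For each voter, let $X_v=\sum_{c\in S}a_{vc}$ be her total offer and $d_v=(1-X_v)_+$ her deficit. Let $\Lambda=\sum_vd_v$.
\item Run \g{} with $g$ seats and demands $\frac{gL}\Lambda\,d_v$ on the election restricted to $\C\setminus S$. Let $S'$ be the set it chooses.
\item Output an optimal Monroe assignment to the committee $S\cup S'$.
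\end{enumerate}
By Eq.~(\ref{eq:offers}) we have $\sum_vX_v=L|S|$, and so
\begin{equation}\label{eq:balance}
\Lambda=gL+\sum_v(X_v-1)_+.
\end{equation}
Thus $\Lambda\ge gL>0$ in Step 3, and the demands used there do not exceed the deficits.

\subsection{Analysis: Proof of Theorem~\ref{thm:alg}}
Let $Y_c$ be the indicator of $c\in S$. A voter with $X_v>1$ must decline part of her offers, which leaves empty places at members of $S$. We first bound the amount declined. The bound is quadratic in $t$, which is why scaling down helps.

\begin{lemma}\label{lem:excess}
Let $A\subseteq\C$, and let $a\in[0,1]^A$ satisfy $\sum_{c\in A}a_cy_c\le1$. Then
\[
\E\Big(\sum_{c\in A}a_cY_c-1\Big)_+\le\kappa t^2\sum_{c\in A}a_c.
\]
\end{lemma}
\begin{proof}
The left side minus the right side is convex in $a$. It is therefore enough to consider a vertex of the polytope $\{a\in[0,1]^A:\sum_ca_cy_c\le1\}$. A vertex has at most one coordinate strictly between $0$ and $1$. Let $j$ be the number of coordinates equal to $1$. Write $p_c=a_cy_c$, and let $p_0$ be this value for the fractional coordinate, or $0$ if there is none. Then $\sum_cp_c\le1$ and $\sum_ca_c\ge j+p_0$.

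For numbers $b_i\in[0,1]$, we have $\left(\sum_ib_i-1\right)_+\le\sum_{i<i'}b_ib_{i'}$. This follows by induction, since adding $b\in[0,1]$ to a partial sum $B$ raises the left side by at most $b\min(B,1)$ and the right side by $bB$. By independence,
\[
\E\Big(\sum_ca_cY_c-1\Big)_+\le t^2\,\Pi,\qquad\text{where }\Pi=\sum_{c<c'}p_cp_{c'}.
\]
It remains to show that $\Pi\le\kappa(j+p_0)$. There are three cases.
\begin{itemize}
\item If $j=0$, then $\Pi=0$.
\item If $j=1$, then $\Pi\le p_0(1-p_0)=\kappa(1+p_0)-\big(p_0-(\sqrt2-1)\big)^2\le\kappa(1+p_0)$.
\item If $j\ge2$, then at most $j+1$ of the $p_c$ are nonzero. By the Cauchy-Schwarz inequality, $\Pi\le\frac12\left(1-\frac1{j+1}\right)\le\frac j6\le\kappa j$.\qedhere
\end{itemize}
\end{proof}

Because Lemma~\ref{lem:excess} holds for every subset $A$, the declined amounts can be spread over the candidates in proportion to their offers.

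\begin{lemma}\label{lem:spread}
For each voter $v$, there are functions $e_{vc}=e_{vc}(Y)$, one for each $c\in\C$, such that:
\begin{enumerate}
\item[(a)] $0\le e_{vc}\le a_{vc}Y_c$ and $\sum_ce_{vc}=(X_v-1)_+$;
\item[(b)] changing one coordinate $Y_{c'}$ changes the vector $(e_{vc})_c$ by at most $a_{vc'}$ in $\ell_1$ norm;
\item[(c)] $\E[e_{vc}]\le\kappa t^2a_{vc}$ for every $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an order $\pi=(c_1,\dots,c_m)$ of the candidates, and let $v$ accept offers in this order until she has one unit. With $B_j=\sum_{i\le j}a_{vc_i}Y_{c_i}$, the amount she declines from $c_j$ is
\[
e^\pi_{c_j}=(B_j-1)_+-(B_{j-1}-1)_+.
\]
These functions satisfy (a). Each of them is nondecreasing in every coordinate of $Y$, since $b\mapsto(b-1)_+$ is convex and nondecreasing. Their sum grows by at most $a_{vc'}$ when $Y_{c'}$ goes from $0$ to $1$. This gives (b).

Now take any weights $w_c\ge0$. Let $\pi$ sort the candidates by nonincreasing weight, and set $w_{c_{m+1}}=0$. By Eq.~(\ref{eq:offers}), Lemma~\ref{lem:excess} applies to each prefix of $\pi$. Summation by parts gives
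\[
\sum_cw_c\E[e^\pi_c]=\sum_{j=1}^m(w_{c_j}-w_{c_{j+1}})\E(B_j-1)_+\le\kappa t^2\sum_cw_ca_{vc}.
\]
Consider the finite zero-sum game in which one player picks $\pi$, the other picks $c$, and the first pays $\E[e^\pi_c]-\kappa t^2a_{vc}$. We have shown that every mixed strategy of the second player has a reply with payment at most $0$. By the minimax theorem, some convex combination of the vectors $e^\pi$ satisfies (c). Properties (a) and (b) are preserved by convex combinations.
\end{proof}

\paragraph{A Fractional Assignment.} The functions $e_{vc}$ are needed only in the analysis. Let $e_c=\sum_ve_{vc}$ be the amount of empty space at $c$. Let $\G$ be the event that $g\ge k/10$. On $\G$, we build a fractional assignment to $S\cup S'$ from three parts.
\begin{enumerate}
\item \emph{Accepted offers.} Voter $v$ sends $a_{vc}-e_{vc}$ to each $c\in S$.
\item \emph{Empty places.} Voter $v$ sends $d_ve_c/\Lambda$ to each $c\in S$.
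\item \emph{Greedy seats.} Voter $v$ sends $d_v\,gL/\Lambda$ to $S'$, as in Step 3.
\end{enumerate}
By Eq.~(\ref{eq:balance}) and Lemma~\ref{lem:spread}(a), we have $\sum_ce_c+gL=\Lambda$. Hence voter $v$ sends $\min(X_v,1)+d_v=1$ in total. Each $c\in S$ receives $(L-e_c)+e_c=L$, and each member of $S'$ receives $L$. So this is a fractional assignment, and the output of Step 4 is at least as good.

Let $\loss_i$ be the total loss of part $i$ divided by $n$, and set $\loss_i=0$ outside $\G$. Dropping the terms $e_{vc}$, we get
\begin{equation}\label{eq:loss1}
\E[\loss_1]\le\frac1n\sum_{v,c}ty_c\,a_{vc}\,\rho_v(c)=t\lambda.
\end{equation}
The next two lemmas bound the other parts.

\begin{lemma}\label{lem:loss2}
$\E[\loss_2]\le\frac{\kappa t^2}{2x}+O(k^{-1/2})$.
\end{lemma}
\begin{proof}
Let $\Phi_v=\sum_ce_c\,\rho_v(c)$. Lemma~\ref{lem:spread}(c) and Eq.~(\ref{eq:offers}) give $\E[e_c]\le\kappa t^2L$ for every $c$. By Eq.~(\ref{eq:borda}), every voter $v$ therefore has
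\[
\E[\Phi_v]\le\kappa t^2L\cdot\frac m2=n\cdot\frac{\kappa t^2}{2x}.
\]
By Lemma~\ref{lem:spread}(b), changing one coordinate $Y_{c'}$ changes $\Phi_v$ by at most $\sum_ua_{uc'}\le L$. The Efron-Stein inequality then bounds the variance of $\Phi_v$ by $mL^2$, so $\E\big|\Phi_v-\E[\Phi_v]\big|\le L\sqrt m$.

On $\G$, the weights $d_v/\Lambda$ sum to $1$. Each is at most $10/n$, because $\Lambda\ge gL\ge n/10$. Hence
\[
\loss_2=\frac1n\sum_v\frac{d_v}\Lambda\,\Phi_v\le\frac{\kappa t^2}{2x}+\frac{10}{n^2}\sum_v\big|\Phi_v-\E[\Phi_v]\big|.
\]
The final bound also holds outside $\G$. Its last term has expectation at most $10L\sqrt m/n=10\sqrt m/k=O(k^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:loss3}
$\E[\loss_3]\le\frac{(1-t)x}2+O(k^{-1/2})$.
\end{lemma}
\begin{proof}
We first relate ranks in the restricted election to the original ranks. Let $N_v(j)$ be the number of members of $S$ among the top $j$ candidates of $v$. Since $y_c\le1$, we have $\E[N_v(j)]\le tj$. Let $\omega_v=\max_j\big|N_v(j)-\E[N_v(j)]\big|$. The centered counts form a martingale whose final variance is at most $m/4$, so Doob's $L^2$ maximal inequality gives $\E[\omega_v]\le\sqrt m$.

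For $c\notin S$, let $r'_v(c)$ be its rank within $\C\setminus S$. Then
\[
r_v(c)=r'_v(c)+N_v(r_v(c))\le r'_v(c)+t\,r_v(c)+\omega_v,
\]
and Eq.~(\ref{eq:borda}) gives $\rho_v(c)\le\frac{r'_v(c)+\omega_v}{(1-t)m}$. Lemma~\ref{lem:greedy} bounds the total of the ranks $r'_v(c)$, and each voter has demand at most $1$. Therefore
\[
\loss_3\le\frac1{(1-t)mn}\left(L\cdot\frac{g(g+1)}2+LmH_k+\sum_v\omega_v\right).
\]
The right side is nonnegative for every integer $g$, so this also holds outside $\G$.

The variable $g$ has mean $(1-t)k$ and variance at most $k$. Thus $\E[g(g+1)]\le(1-t)^2k^2+2k$. Using $n=Lk$,
\[
\E[\loss_3]\le\frac{(1-t)k}{2m}+\frac1{1-t}\left(\frac1m+\frac{H_k}k+\frac1{\sqrt m}\right).
\]
The claim follows from $1-t\ge0.16$ and $m\ge k$.
\end{proof}

\paragraph{Completing the Proof of Theorem~\ref{thm:alg}.} Since $\E[g]\ge0.16k$ and $g$ has variance at most $k$, Chebyshev's inequality shows that $\G$ fails with probability $O(1/k)$. The average loss in that case is at most $1$. Together with Eq.~(\ref{eq:loss1}) and Lemmas~\ref{lem:loss2} and~\ref{lem:loss3}, this shows that the output $\sigma$ satisfies
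\[
\E[s(\sigma)]\ge1-t\lambda-\psi(x)-O(k^{-1/2}),
\qquad\text{where}\quad
\psi(x)=\frac{\kappa t^2}{2x}+\frac{(1-t)x}2.
\]
Let $x_1=\sqrt{1.68\,\kappa}$. For $x\le x_1$ we have $t=\frac{x^2}{2\kappa}$, and so $\psi(x)=\frac x2-\frac{x^3}{8\kappa}$. This expression is largest at $x=2\sqrt{\kappa/3}$, where it equals
\[
\frac{2(\sqrt2-1)}{3\sqrt3}<0.1595.
\]
For $x\in[x_1,1]$ we have $t=0.84$, and $\psi(x)=0.08x+0.3528\,\kappa/x$ is convex. It is below $0.1595$ at $x_1$ by the previous case, and below $0.141$ at $x=1$. Hence $\psi(x)<0.1595$ for all $x$.

Choose $k_0$ so that the error term is at most $0.0005$. Since $t\le0.84$, we conclude that
\[
\E[s(\sigma)]\ge0.84-0.84\lambda=0.84\,(1-\lambda),
\]
which is at least $0.84$ times the optimal satisfaction.\qed

\paragraph{Proof of Corollary~\ref{cor:picture}.} Eq.~(\ref{eq:greedy}), with exhaustive search for bounded $k$, gives $\alpha(x)\ge1-\frac x2$. Theorem~\ref{thm:alg} gives $\alpha(x)\ge0.84$. A uniformly random committee contains each optimal winner with probability $x$, and such a winner can keep its voters. This gives $\alpha(x)\ge x$.

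For the other direction, note that satisfaction lies in $[0,1]$. An algorithm whose expected satisfaction on ``YES'' instances exceeds the ``NO'' bound by a constant therefore exceeds that bound with constant probability, which would give $\np=\rp$. Theorem~\ref{thm:apx} thus yields $1-\alpha(x)\ge h(x)$. In Theorem~\ref{thm:bench}, the optimal satisfaction is at least $1-O(D/m)$ in one case and at most $1-(1-\varepsilon)\frac x2+O(1/m)$ in the other. Hence $1-\alpha(x)\ge(1-\varepsilon)\frac x2$ for all rational $x\le x_0$.\qed

\section{Conclusion}
Unless $\p=\np$, the Monroe rule with Borda satisfaction has no PTAS, in contrast with the CC rule. When the committee is a small fraction of the candidates, \g{} is asymptotically optimal. We have not determined the best worst-case factor, which lies between $0.84$ and $\frac{64}{65}$ unless $\np=\rp$. The hard instances of Section~\ref{sec:apx} are constraint satisfaction problems of small arity, so semidefinite programming may help to narrow this gap.

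Two smaller questions concern the algorithm. One is whether it can be derandomized. The other is whether its guarantee holds without loss when $n/k$ is small and not an integer.

\appendix
\section{The Packing Gap: Proof of Lemma~\ref{lem:packing}}\label{app:packing}
A Label Cover instance consists of a simple bipartite graph with sides $U$ and $W$, alphabets $\Sigma_U$ and $\Sigma_W$, and a map $\pi_{uw}:\Sigma_U\to\Sigma_W$ for each edge $uw$. A labeling $\tau$ satisfies the edge $uw$ if $\pi_{uw}(\tau(u))=\tau(w)$.

We use the following standard consequence of the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}, applied to the regular 3SAT instances of~\cite{Feige}. For every $\eta>0$, it is $\np$-hard to distinguish instances in which some labeling satisfies all edges from those in which no labeling satisfies more than an $\eta$ fraction. This holds when every vertex of $U$ has degree $\Delta_U$, every vertex of $W$ has degree $\Delta$, and both degrees and both alphabet sizes are constants depending only on $\eta$. By taking disjoint copies, we can make $k=|U|$ a multiple of any fixed integer.

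\paragraph{Construction.} Number the neighbors of each $w\in W$ from $1$ to $\Delta$, and let $i_w(u)$ be the number given to $u$. The elements are the pairs $(w,f)$ with $w\in W$ and $f:\Sigma_W\to\{1,\dots,\Delta\}$. For each $u\in U$ and $a\in\Sigma_U$, there is a set
\[
A_{u,a}=\big\{(w,f)\ :\ w\text{ is adjacent to }u\text{ and }f(\pi_{uw}(a))=i_w(u)\big\}.
\]
Each set has size $L=\Delta_U\Delta^{|\Sigma_W|-1}$. Since $|W|\Delta=k\Delta_U$, there are $|W|\Delta^{|\Sigma_W|}=Lk$ elements. With $D=\Delta|\Sigma_U|$, there are at most $Dk$ sets, and each element lies in at most $D$ of them.

\paragraph{``YES'' Instances.} Let $\tau$ satisfy all edges. The element $(w,f)$ lies in $A_{u,\tau(u)}$ exactly when $u$ is the neighbor of $w$ numbered $f(\tau(w))$. Hence the $k$ sets $A_{u,\tau(u)}$ partition the universe.

\paragraph{``NO'' Instances.} Consider a pairwise disjoint subfamily. It contains at most one set for each $u$, because for any neighbor $w$, all sets $A_{u,a}$ contain the element $(w,f)$ with $f$ constantly equal to $i_w(u)$.

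Suppose the subfamily contains $A_{u,a}$ and $A_{u',a'}$, where $u\ne u'$ have a common neighbor $w$. Then $\pi_{uw}(a)=\pi_{u'w}(a')$. Otherwise, some $f$ would send these two labels to $i_w(u)$ and $i_w(u')$ respectively, and $(w,f)$ would lie in both sets.

We can therefore give $u$ the label $a$ for every $A_{u,a}$ in the subfamily, and give each neighbor $w$ the common projected label. This satisfies every edge at these vertices of $U$. All vertices of $U$ have the same degree, so the subfamily has at most $\eta k$ sets.\qed

\end{document}
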